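\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\U}{\mathbin{\mathcal U}}
\newcommand{\UP}{\mathbin{\mathcal U^{+}}}
\newcommand{\R}{\mathbin{\mathcal R}}
\newcommand{\RP}{\mathbin{\mathcal R^{+}}}
\newcommand{\Next}{{\bigcirc}}
\newcommand{\F}{\mathfrak F}
\newcommand{\I}{\mathfrak I}
\newcommand{\Fc}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\as}{\mathfrak a}
\newcommand{\inp}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\last}{\mathit{last}}
\newcommand{\zero}{\mathit{zero}}
\newcommand{\full}{\mathit{full}}
\newcommand{\jump}{\mathit{jump}}
\newcommand{\grid}{\mathit{grid}}
\newcommand{\TL}{T_{\mathcal U}\mathcal{QL}}
\newcommand{\Lmin}{\TL^{1,mo}_{\not c}}
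\newcommand{\Lone}{\TL^{1}}
\newcommand{\Lmo}{\TL^{mo}_{[1]}}
\newcommand{\Ltwo}{\TL^{2}_{[1]}}

\title{First-order Temporal Logic on Finite Traces without Quasimodels\\[4pt]
\large Short Proofs of the Complexity Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monodic fragments of first-order temporal logic describe evolving relational
structures while keeping reasoning decidable. Artale, Mazzullo and Ozaki showed
that satisfiability in the one-variable, monadic monodic and two-variable
monodic fragments is \textsc{ExpSpace}-complete on finite traces, and
\textsc{NExpTime}-complete when a bound on the number of instants is given in
binary. We give a short proof of this theorem. Both upper bounds come from one
algorithm, which guesses small first-order structures one after another, and is
correct because their fibre product is a trace. Both lower bounds come from one
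formula with one counter. The only results assumed are Savitch's theorem and
the hardness of two tiling problems. We also shorten the proof of the same
authors' theorem on the transfer of equivalences between finite and infinite
traces.
\end{abstract}

\section{Introduction}

Temporal logics on \emph{finite traces} are a standard means of specifying
plans and processes that terminate~\cite{DV}. Their first-order extensions can
also refer to the objects that a process handles. For instance,
\[
\Box^{+}\forall x\big(\mathit{Order}(x)\to
\Diamond^{+}\exists y(\mathit{Courier}(y)\land\mathit{delivers}(y,x))\big)
\]
requires each order to be delivered by the time the trace ends. This formula
has two variables and is \emph{monodic}: no temporal operator is applied to a
formula with more than one free variable.

Artale, Mazzullo and Ozaki~\cite{AMO} determined the complexity of four such
fragments. In each of them, satisfiability is \textsc{ExpSpace}-complete on
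finite traces, and \textsc{NExpTime}-complete on traces with at most $k$
instants, where $k$ is part of the input and is written in binary. Our aim is a
simpler proof of this result in its full form, with constants and with
predicates of any arity wherever the fragment admits them.

Section~\ref{sec:rel} compares the proof with earlier ones, and
Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:eq}, which is not
used afterwards, gives a brief proof of the principal semantic result
of~\cite{AMO}, on equivalences. Section~\ref{sec:comp} proves the complexity
result, Theorem~\ref{thm:main}. For the lower bounds, we let every element
carry a running clock, which makes ``$2^n$ instants from now'' definable. For
the upper bounds, we show that structures on unrelated domains can be glued
into a trace whenever neighbours agree on a finite interface, and that each
structure can be shrunk without changing its interfaces.

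\section{Related Work}\label{sec:rel}

Monodic fragments were introduced by Hodkinson, Wolter and
Zakharyaschev~\cite{HWZ}, and their complexity on infinite traces was settled
in~\cite{HKKWZ,GKWZ}. These works abstract a model into a \emph{quasimodel}: a
sequence of realisable sets of types, together with runs through it. The upper
bounds of~\cite{AMO} rest on that theory in two ways. The \textsc{ExpSpace}
bound is a reduction to infinite traces, and so inherits the analysis of
ultimately periodic quasimodels. The \textsc{NExpTime} bound is a separate
algorithm, which imports from~\cite{GKWZ} the correspondence between models and
quasimodels and a test for realisability. None of these results is used below.

The closest approach to ours is that of Geatti, Gianola and Gigante~\cite{GGG},
who simplify the proof of \emph{decidability} on finite words. They unfold the
temporal operators by one step, obtain a first-order automaton with monadic
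state predicates, and make its control finite by recording only which
combinations of these predicates occur. The colour schemes of Degtyarev, Fisher
and Konev~\cite{DFK} are an earlier abstraction of this kind. Our interfaces
follow the same idea, and our surrogate predicates are those of~\cite{HWZ}.

The saving lies in two steps. First, we build the trace as a fibre product
(Lemma~\ref{lem:glue}). Its elements resemble the runs of~\cite{HWZ}, but they
consist of elements of actual structures. Thus no cardinalities have to be
matched, and constants are rigid by construction. Second, we need no
realisability test, because the structures themselves are small enough to be
guessed (Lemma~\ref{lem:small}). For two variables, this uses the three cyclic
layers of witnesses of Gr\"adel, Kolaitis and Vardi~\cite{GKV}, in a version
that needs no normal form.

For the lower bounds, we start from the same tiling problems as~\cite{AMO}.
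Measuring exponential distances along time goes back to Halpern and
Vardi~\cite{HV} (see also Alur and Henzinger~\cite{AH}), and counters on domain
elements are familiar from temporal description logics~\cite{AKLWZ,LWZ}. We
claim no novelty for these ideas. Combining them lets us write tiles on
instants rather than on elements, which removes the rigid labels, the marking
of elements and the second counter used in~\cite{AMO}.

\section{First-order Temporal Logics}\label{sec:pre}

\subsection{Syntax}

Formulas of $\TL$ are built from atoms $P(\bar\tau)$ with $\lnot$, $\land$,
$\exists x$ and the binary operator $\U$. Here $P$ is a predicate of any arity,
possibly $0$, and $\bar\tau$ is a tuple of variables and constants. The
language has neither equality nor function symbols. A formula is
\emph{monodic} if each of its subformulas $\psi\U\chi$ has at most one free
variable, and \emph{monadic} if its predicates have arity at most one. The four
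fragments are:
\begin{itemize}
\item $\Ltwo$, the monodic formulas with at most two variables;
\item $\Lmo$, the monadic monodic formulas;
\item $\Lone$, the formulas with at most one variable;
\item $\Lmin$, the monadic formulas of $\Lone$ without constants.
\end{itemize}
Besides the Boolean abbreviations, including exclusive or $\oplus$, we use
\begin{gather*}
\psi\UP\chi=\chi\lor(\psi\land\psi\U\chi),\qquad
\psi\R\chi=\lnot(\lnot\psi\U\lnot\chi),\qquad
\psi\RP\chi=\chi\land(\psi\lor\psi\R\chi),\\
\Next\psi=\bot\U\psi,\quad \Diamond^{+}\psi=\top\UP\psi,\quad
\Box\psi=\bot\R\psi,\quad \Box^{+}\psi=\bot\RP\psi,\quad \last=\Box\bot .
\end{gather*}

\subsection{Semantics}

A \emph{finite trace} $\F=(\Fc_0,\dots,\Fc_l)$ is a sequence of first-order
structures that share a non-empty domain and the interpretation of the
constants. It is \emph{$k$-bounded} if $l<k$. An \emph{infinite trace} $\I$ is
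such a sequence indexed by $\mathbb N$. Truth at instant $i$ under an
assignment $\as$ is written $\F,i\models^{\as}\varphi$. Atoms are evaluated in
$\Fc_i$, and $\lnot,\land,\exists$ are classical. The formula $\psi\U\chi$
holds at $i$ if $\chi$ holds at some instant $j>i$ and $\psi$ holds throughout
$(i,j)$. Thus $\psi\UP\chi$ holds at $i$ if $\chi$ holds at some $j\ge i$ and
$\psi$ holds throughout $[i,j)$. On a finite trace,
\begin{equation}\label{eq:unfold}
\F,i\models^{\as}\psi\U\chi\quad\text{iff}\quad
i<l\ \text{ and }\ \F,i+1\models^{\as}\chi\lor(\psi\land\psi\U\chi).
\end{equation}
A trace is a \emph{model} of $\varphi$ if $\varphi$ holds at instant $0$ under
some assignment. We write $\varphi\equiv_f\psi$ (respectively,
$\varphi\equiv_i\psi$) if the formulas agree at instant $0$ of all finite
(respectively, infinite) traces, under all assignments. If $\psi$ has at most
one free variable, $\psi[d]$ indicates that this variable, if present, has the
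value $d$.

Let $\N$ and $\M$ be first-order structures, and let $h$ map the domain of $\N$
onto that of $\M$. Suppose that $h(a^{\N})=a^{\M}$ for all constants $a$, and
that $\bar u\in P^{\N}$ iff $h(\bar u)\in P^{\M}$ for all $P$ and $\bar u$.
Then, for every formula $\gamma$ without $\U$,
\begin{equation}\label{eq:pull}
\N\models^{\as}\gamma\quad\text{iff}\quad\M\models^{h\circ\as}\gamma .
\end{equation}
This follows by induction on $\gamma$: the atomic case is the assumption, since
equality is absent, and the case of $\exists$ uses that $h$ is onto.

\section{Finite vs.\ Infinite Traces}\label{sec:eq}

The following classes are defined in~\cite{AMO}. Each is generated from atoms
and negated atoms by $\land$, $\lor$ and the operators listed.
\[
\begin{array}{l|cccccc}
\text{class} & {\UP} & {\UP}\forall & {\U} & {\RP} & {\RP}\exists & {\R}\\\hline
\text{operators} & \exists,{\UP} & \exists,\forall,{\UP} & \exists,{\U} &
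\forall,{\RP} & \forall,\exists,{\RP} & \forall,{\R}
\end{array}
\]
Let $\I_m$ be the restriction of $\I$ to the instants $0,\dots,m$. As
in~\cite{BH,AMO}, let $\F^\omega$ extend $\F$ by repeating its last structure
$\Fc_l$ forever. The next two lemmas are variants of lemmas in~\cite{AMO},
stated so that the inductions need no auxiliary claims.

\begin{lemma}\label{lem:frozen}
If $\varphi$ is built from atoms with $\lnot,\land,\exists,{\UP}$, then
$\F^\omega,i\models^{\as}\varphi$ iff $\F,\min(i,l)\models^{\as}\varphi$.
\end{lemma}
\begin{proof}
We use induction on $\varphi$. Only $\varphi=\psi\UP\chi$ needs an argument.
The suffixes of $\F^\omega$ starting at $l,l+1,\dots$ are identical, so we may
assume $i\le l$. For the same reason, the first $j\ge i$ at which $\chi$ holds
in $\F^\omega$, if there is one, is at most $l$. Hence in both traces $\varphi$
is decided, in the same way, by the values of $\psi$ and $\chi$ on $[i,l]$.
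These agree by the inductive hypothesis.
\end{proof}

\begin{lemma}\label{lem:prefix}
Let $\varphi$ be a $\U$-formula.
(a) If $\I_m,i\models^{\as}\varphi$ for some $m\ge i$, then
$\I,i\models^{\as}\varphi$.
(b) If $\I,i\models^{\as}\varphi$, then $\I_m,i\models^{\as}\varphi$ for all
sufficiently large $m$.
\end{lemma}
\begin{proof}
We use induction on $\varphi$, the case of literals being clear. The truth of a
formula with main operator $\land$, $\lor$, $\exists$ or $\U$ is witnessed by
the truth of its immediate subformulas at finitely many pairs of an instant and
an assignment. By the inductive hypothesis, witnesses in $\I_m$ remain
witnesses in $\I$, and finitely many witnesses in $\I$ are all witnesses in
$\I_m$ once $m$ is large enough.
\end{proof}

\begin{theorem}[\cite{AMO}]\label{thm:equiv}
Let $\varphi$ and $\psi$ belong to the same class.
\begin{enumerate}
\item For the classes ${\UP}$ and ${\RP}$, $\varphi\equiv_f\psi$ iff
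$\varphi\equiv_i\psi$.
\item For the classes ${\UP}\forall$ and ${\RP}\exists$, $\varphi\equiv_i\psi$
implies $\varphi\equiv_f\psi$.
\item For the classes ${\U}$ and ${\R}$, $\varphi\equiv_f\psi$ implies
$\varphi\equiv_i\psi$.
\end{enumerate}
\end{theorem}
\begin{proof}
As $\lor$, $\forall$ and $\RP$ are the duals of $\land$, $\exists$ and $\UP$,
Lemma~\ref{lem:frozen} shows that the formulas in Point~2 have the same value
on $\F$ and on $\F^\omega$. This proves Point~2. By Lemma~\ref{lem:prefix}, a
$\U$-formula holds on $\I$ iff it holds on some $\I_m$. The negation of an
$\R$-formula is equivalent on all traces to a $\U$-formula, so Point~3 follows
for both classes. The formulas in Point~1 fall under both other points.
\end{proof}

The converse of Point~2, conjectured in the preprint~\cite{AMO}, fails.
Consider
\[
\varphi=\forall x\exists y\big(\lnot P(y)\UP(P(x)\land\lnot P(y))\big).
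\]
It says that each element enters $P$ at some instant, and that some other
element first enters $P$ later. This is impossible on a finite trace, so
$\varphi\equiv_f\bot$. But $\varphi$ holds on the infinite trace with domain
$\mathbb N$ in which $P$ is $\{i\}$ at instant $i$. Negating $\varphi$ and
$\bot$ gives a counterexample for the class ${\RP}\exists$.

\section{Complexity of Decidable Fragments}\label{sec:comp}

We first treat arbitrary finite traces, and then read off the $k$-bounded case
from the same constructions.

\subsection{Complexity on Finite Traces}

We begin with the lower bound. Let $\mathbb T$ be a finite set of \emph{tiles},
each with colours $\mathit{up}(t)$, $\mathit{down}(t)$, $\mathit{left}(t)$ and
$\mathit{right}(t)$. Let $t_0,t_1\in\mathbb T$, let $n\ge1$ be given in unary,
and put $H=2^n$. A \emph{tiling of width $m$} is a map
$\tau\colon[0,m)\times[0,H)\to\mathbb T$ such that $\tau(0,0)=t_0$ and,
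whenever both cells exist,
\[
\mathit{up}(\tau(p,q))=\mathit{down}(\tau(p,q+1)),\qquad
\mathit{right}(\tau(p,q))=\mathit{left}(\tau(p+1,q)).
\]
We use two standard facts~\cite{vEB}.
\begin{itemize}
\item \emph{Corridor tiling.} It is \textsc{ExpSpace}-hard to decide whether
there is a tiling of some width $m$ with $\tau(m-1,0)=t_1$ and
$\mathit{down}(\tau(p,0))=\mathit{up}(\tau(p,H-1))=\mathit{white}$ for all $p$.
\item \emph{Square tiling.} It is \textsc{NExpTime}-hard to decide whether
there is a tiling of width $H$.
\end{itemize}

\begin{proposition}\label{prop:lowfin}
Satisfiability of $\Lmin$ formulas on finite traces is \textsc{ExpSpace}-hard.
\end{proposition}
\begin{proof}
Take unary predicates $B_0,\dots,B_{2n-1}$. At each instant, they give each
element the bits of a number below $H^2$, its \emph{clock}, with $B_0$ the
least significant bit. (The upper $n$ bits matter only in
Proposition~\ref{prop:lowk}.) The formulas
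$\zero(x)=\bigwedge_{j<n}\lnot B_j(x)$ and $\full(x)=\bigwedge_{j<n}B_j(x)$ say
that the clock of $x$ is $0$, respectively $H-1$, modulo $H$. Consider
\begin{align}
&\Box^{+}\forall x\Big(\lnot\last\to\bigwedge_{j<2n}
\Big(\Next B_j(x)\leftrightarrow
\big(B_j(x)\oplus\bigwedge_{h<j}B_h(x)\big)\Big)\Big),\label{eq:tick}\\
&\bigwedge_{j<2n}\lnot B_j(x)\ \land\ \Box^{+}\exists x\,\zero(x).
\label{eq:start}
\end{align}
By~\eqref{eq:tick}, every clock advances by one modulo $H^2$ at each step.
By~\eqref{eq:start}, the clock of the free variable $x$ shows the current
instant modulo $H^2$, and at every instant some element satisfies $\zero$. An
element satisfying $\zero$ at $i$ next does so at $i+H$, if that instant
exists. So, for a sentence $\psi$, the sentence
\[
\jump(\psi)=\exists x\big(\zero(x)\land
(\lnot\zero(x)\U(\zero(x)\land\psi))\big)
\]
holds at $i$ iff the instant $i+H$ exists and satisfies $\psi$.

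Regard the tiles as nullary predicates,\footnote{To use unary predicates only,
replace each $t$ by $\exists x\,P_t(x)$.} and let instant $pH+q$ stand for cell
$(p,q)$. Let $\grid(x)$ be the conjunction of \eqref{eq:tick},
\eqref{eq:start} and
\begin{align}
&t_0\land\Box^{+}\bigvee_{t\in\mathbb T}
\Big(t\land\bigwedge_{t'\ne t}\lnot t'\Big),\label{eq:one}\\
&\Box^{+}\bigwedge_{\mathit{up}(t)\ne\mathit{down}(t')}
\lnot\big(t\land\lnot\full(x)\land\Next t'\big),\label{eq:vert}\\
&\Box^{+}\bigwedge_{\mathit{right}(t)\ne\mathit{left}(t')}
\lnot\big(t\land\jump(t')\big).\label{eq:hor}
\end{align}
On a trace with $mH$ instants that satisfies \eqref{eq:tick}
and~\eqref{eq:start}, Formulas \eqref{eq:one}--\eqref{eq:hor} say exactly that
the tiles along the trace spell out a tiling of width $m$. Every tiling is
spelled out by such a trace: take the domain $[0,H^2)$, give element $d$ the
clock $(d+i)\bmod H^2$ at instant $i$, and assign $0$ to $x$.

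Finally, conjoin $\grid(x)$ with
\begin{gather*}
\Diamond^{+}(\last\land\full(x)),\qquad
\Diamond^{+}(\zero(x)\land\Box\lnot\zero(x)\land t_1),\\
\Box^{+}\Big(\zero(x)\to\bigvee_{\mathit{down}(t)=\mathit{white}}t\Big),\qquad
\Box^{+}\Big(\full(x)\to\bigvee_{\mathit{up}(t)=\mathit{white}}t\Big).
\end{gather*}
These say that the number of instants is $mH$ for some $m$, that
$\tau(m-1,0)=t_1$, and that the bottom and top borders are white. The resulting
$\Lmin$ formula is computable in polynomial time, and it is satisfiable on
finite traces iff the corridor can be tiled.
\end{proof}

We turn to the upper bound. Fix $\varphi$ in $\Lmo$ or $\Ltwo$. By taking its
existential closure, we may assume that $\varphi$ is a sentence. Let $s$ be its
length, and let $\Theta$ be the set of its subformulas of the form
$\psi\U\chi$.

For $\theta\in\Theta$, let $\overline\theta$ be a fresh predicate $Q_\theta$
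applied to the free variable of $\theta$, or a fresh nullary predicate
$Q_\theta$ if $\theta$ is a sentence. Extend the bar to all subformulas of
$\varphi$ by letting it fix atoms and commute with $\lnot$, $\land$ and
$\exists$. Then $\overline\psi$ is a first-order formula with the same free
variables as $\psi$. From now on, a \emph{structure} interprets the predicates
and constants of $\varphi$ and the $Q_\theta$. For an element $d$ of a
structure $\M$, put
\begin{align*}
\out_{\M}(d)&=\{\theta\in\Theta\mid\M\models\overline\theta[d]\},\\
\inp_{\M}(d)&=\{\theta=\psi\U\chi\in\Theta\mid
\M\models(\overline\chi\lor(\overline\psi\land\overline\theta))[d]\}.
\end{align*}
These sets mirror the two sides of~\eqref{eq:unfold}. The \emph{interface}
$\mathsf{Out}(\M)$ consists of the range of $\out_{\M}$ and the map
$a\mapsto\out_{\M}(a^{\M})$ on constants. The interface $\mathsf{In}(\M)$ is
defined likewise from $\inp_{\M}$. A \emph{chain} is a sequence of structures
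$\M_0,\dots,\M_l$, on arbitrary domains, such that:
\begin{itemize}
\item[\textbf{C1}] $\M_0\models\overline\varphi$;
\item[\textbf{C2}] $\mathsf{Out}(\M_i)=\mathsf{In}(\M_{i+1})$ for all $i<l$;
\item[\textbf{C3}] $\out_{\M_l}(d)=\emptyset$ for all $d$ in $\M_l$.
\end{itemize}

\begin{lemma}\label{lem:glue}
The sentence $\varphi$ has a model with $l+1$ instants iff there is a chain of
$l+1$ structures.
\end{lemma}
\begin{proof}
$(\Rightarrow)$ Given a model $\F$, obtain $\M_i$ from $\Fc_i$ by giving each
$Q_\theta$ the extension that $\theta$ has at instant $i$. Then each
$\overline\psi$ has in $\M_i$ the extension that $\psi$ has at $i$, which
gives~C1. By~\eqref{eq:unfold}, C3 holds, and
$\out_{\M_i}(d)=\inp_{\M_{i+1}}(d)$ for all $d$ and $i<l$, which gives~C2.

$(\Leftarrow)$ Given a chain, form the fibre product
\[
\Delta=\{(d_0,\dots,d_l)\mid d_i\text{ is in }\M_i\text{ for all }i,
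\text{ and }\out_{\M_i}(d_i)=\inp_{\M_{i+1}}(d_{i+1})\text{ for all }i<l\}.
\]
By~C2, any element of any $\M_i$ can be extended to such a tuple, one
coordinate at a time in both directions. So each projection $h_i$ from $\Delta$
to $\M_i$ is onto. Interpret each constant $a$ as
$(a^{\M_0},\dots,a^{\M_l})$, which lies in $\Delta$ by~C2, and put
$\bar u\in P^{\Fc_i}$ iff $h_i(\bar u)\in P^{\M_i}$. This defines a trace $\F$
with domain $\Delta$. By~\eqref{eq:pull}, we have
$\Fc_0\models\overline\varphi$ and, for all $u\in\Delta$,
\begin{equation}\label{eq:match}
\out_{\Fc_i}(u)=\inp_{\Fc_{i+1}}(u)\ \text{ for }i<l,\qquad
\out_{\Fc_l}(u)=\emptyset .
\end{equation}
It remains to show that $\F,i\models^{\as}\theta$ iff
$\Fc_i\models^{\as}\overline\theta$, for all subformulas $\theta$ of $\varphi$
and all $i$ and $\as$. We use induction on $\theta$. The only case that is not
immediate is $\theta=\psi\U\chi$. Since $\theta$ has at most one free variable,
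\eqref{eq:match} gives
\[
\Fc_i\models^{\as}\overline\theta\quad\text{iff}\quad
i<l\ \text{ and }\ \Fc_{i+1}\models^{\as}
\overline\chi\lor(\overline\psi\land\overline\theta).
\]
By the inductive hypothesis for $\psi$ and $\chi$, this is the
recurrence~\eqref{eq:unfold} obeyed by $\theta$. Hence $\theta$ and
$\overline\theta$ agree at $i=l,l-1,\dots,0$.
\end{proof}

Next we shrink the members of a chain. Let
$\Gamma=\{\overline\psi\mid\psi\text{ is a subformula of }\varphi\}$. This set
is closed under subformulas and has at most $s$ members. The \emph{type} of $d$
in $\M$ is the set of $\gamma\in\Gamma$ with at most one free variable such
that $\M\models\gamma[d]$. It determines $\inp_{\M}(d)$, $\out_{\M}(d)$ and the
truth value of $\overline\varphi$.

\begin{lemma}\label{lem:small}
For every structure $\M$, there is a structure $\N$ with $2^{O(s)}$ elements in
which exactly the same types occur and each constant has the same type as
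in~$\M$.
\end{lemma}
\begin{proof}
If $\varphi$ is monadic, identify the elements of $\M$ that satisfy the same
unary predicates, and apply~\eqref{eq:pull} to the quotient map.

Otherwise, $\varphi$ uses only the variables $x$ and $y$, and we write
$\gamma[d,e]$ for the assignment $x\mapsto d$, $y\mapsto e$. Let $C$ be the set
of values of the constants in $\M$. Choose a representative of each type
occurring in $\M$, and let $r(d)$ be the representative of the type of $d$. Let
$W$ consist of the representatives, together with one witness for each formula
$\exists x\,\delta$ or $\exists y\,\delta$ in the type of $d$, for each $d$
that is a representative or lies in $C$. Then $|W|\le2^s+s(2^s+s)$.

The domain of $\N$ is the disjoint union of $C$ and $W\times\mathbb Z_3$, and
$a^{\N}=a^{\M}$. Put $b(c)=c$ for $c\in C$, and $b(d,i)=d$. Say that $(d,i)$
\emph{points to} $(e,i+1)$, for all $d,e\in W$ and $i\in\mathbb Z_3$. No
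element points to itself, and no two elements point to each other. For a set
$X$ of elements of $\N$, define
\[
g_X(u)=\begin{cases}
r(b(u))&\text{if $u\in X$ and $u$ points to an element of $X$,}\\
b(u)&\text{otherwise.}
\end{cases}
\]
Thus $g_X(u)$ always has the type of $b(u)$, the map $g_X$ fixes $C$, and
adding elements of $C$ to $X$ does not change $g_X$. For a tuple $\bar u$ whose
set of entries is $X$, put $\bar u\in P^{\N}$ iff $g_X(\bar u)\in P^{\M}$.

\begin{claim}\label{cl:pair}
Let $\gamma\in\Gamma$, let $u,v$ be elements of $\N$, and let
$g=g_{\{u,v\}}$. Then $\N\models\gamma[u,v]$ iff $\M\models\gamma[g(u),g(v)]$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:pair}]
We use induction on $\gamma$. The Boolean cases are immediate.
\begin{itemize}
\item $\gamma$ is an atom containing both variables. Its arguments take the
values $u$, $v$ and possibly some elements of $C$. So $g_X=g$, and the claim is
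the definition of $\N$.
\item $\gamma$ is an atom containing at most one variable, say $x$. Its
arguments take values in $\{u\}\cup C$, so $g_X=b$. Hence
$\N\models\gamma[u]$ iff $\M\models\gamma[b(u)]$, and $b(u)$ has the type
of~$g(u)$.
\item $\gamma=\exists y\,\delta$; the case of $\exists x\,\delta$ is symmetric.
At most $x$ is free in $\gamma$, so it again suffices to show that
$\N\models\gamma[u]$ iff $\M\models\gamma[b(u)]$.

If $\N\models\delta[u,w]$ for some $w$, the inductive hypothesis gives
$\M\models\gamma[g_{\{u,w\}}(u)]$, and hence $\M\models\gamma[b(u)]$.

Conversely, let $\M\models\gamma[b(u)]$. If $u\in C$, take $e\in W$ with
$\M\models\delta[u,e]$, and let $w=(e,0)$. If $u=(d,i)$, take $e\in W$ with
$\M\models\delta[r(d),e]$, and let $w=(e,i+1)$. The map $g_{\{u,w\}}$ sends
$(u,w)$ to $(u,e)$ in the first case and to $(r(d),e)$ in the second. So
$\N\models\delta[u,w]$ by the inductive hypothesis.\qedhere
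\end{itemize}
\end{proof}

Taking $u=v$ in the claim shows that the type of $u$ in $\N$ is the type of
$b(u)$ in $\M$. The lemma follows, since $b$ fixes $C$ and its range contains
all representatives.
\end{proof}

\begin{proposition}\label{prop:upfin}
Satisfiability of $\Lmo$ and $\Ltwo$ formulas on finite traces is in
\textsc{ExpSpace}.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:small} preserves both interfaces and the truth value of
$\overline\varphi$. So, by Lemma~\ref{lem:glue}, $\varphi$ has a model with
$l+1$ instants iff there is a chain of $l+1$ structures with $2^{O(s)}$
elements each. The arities and the number of variables are at most $s$. Hence
such a structure can be written down, and all formulas of $\Gamma$ evaluated in
it under all assignments, in time $2^{O(s^2)}$.

The algorithm guesses a structure of this size and checks~C1. It then repeats
the following step. If the current structure satisfies~C3, it accepts.
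Otherwise, it guesses the next structure, checks~C2, and erases the previous
one. A failed check rejects. Some computation accepts iff there is a chain, and
at most two structures are stored at any time. By Savitch's
theorem~\cite{Sav}, nondeterministic exponential space equals
\textsc{ExpSpace}.
\end{proof}

\subsection{Complexity on $k$-Bounded Traces}

The input now includes a number $k\ge1$, written in binary.

\begin{proposition}\label{prop:lowk}
Satisfiability of $\Lmin$ formulas on $k$-bounded traces is
\textsc{NExpTime}-hard.
\end{proposition}
\begin{proof}
Take $k=H^2$, which has $2n+1$ binary digits, and the formula
$\grid(x)\land\Diamond^{+}\bigwedge_{j<2n}B_j(x)$. Given $\grid(x)$, the second
conjunct says that there are at least $H^2$ instants. The $k$-bounded models of
the formula are therefore the models of $\grid(x)$ with exactly $H^2$ instants.
By the proof of Proposition~\ref{prop:lowfin}, one exists iff there is a tiling
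of width~$H$.
\end{proof}

\begin{proposition}\label{prop:upk}
Satisfiability of $\Lmo$ and $\Ltwo$ formulas on $k$-bounded traces is in
\textsc{NExpTime}.
\end{proposition}
\begin{proof}
Run the algorithm of Proposition~\ref{prop:upfin}, allowing it to guess at most
$k$ structures. It accepts iff there is a chain of at most $k$ structures, that
is, iff $\varphi$ has a $k$-bounded model. Its running time is polynomial in
$k\cdot2^{s^2}$, and hence exponential in the size of the input.
\end{proof}

All four fragments contain $\Lmin$, and each is contained in $\Lmo$ or in
$\Ltwo$. Propositions~\ref{prop:lowfin}, \ref{prop:upfin}, \ref{prop:lowk}
and~\ref{prop:upk} therefore give the main result.

\begin{theorem}[\cite{AMO}]\label{thm:main}
For each of $\Lmin$, $\Lone$, $\Lmo$ and $\Ltwo$, formula satisfiability is
\textsc{ExpSpace}-complete on finite traces and \textsc{NExpTime}-complete on
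$k$-bounded traces.
\end{theorem}

\section{Conclusion}

The two complexities in Theorem~\ref{thm:main} are the space and the time of a
single search for a chain of exponentially large structures. The proof also
separates the roles of the syntactic restrictions. Monodicity and the absence
of equality allow structures to be glued (Lemma~\ref{lem:glue}). The
restriction to monadic or two-variable formulas serves only to make them small
(Lemma~\ref{lem:small}). The upper bounds thus extend to any monodic fragment
without equality for which the analogue of Lemma~\ref{lem:small} holds.
Finiteness of time is essential to the argument, since on infinite traces the
one-step recurrence no longer determines the truth values of~$\U$.

\end{document}
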